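# A short completeness proof for knowing-value logic with successor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hongyi Wang axiomatized conditional knowing-value logic with equality and successor. The system is strongly complete for non-standard models and weakly complete for standard models, and the logic has the finite model property and is decidable. We give a short proof of all these results for the same system. Two elementary lemmas produce a finite model of any consistent formula directly. Strong completeness then follows from first-order compactness.

## 1. Introduction

### The theorem

Fix a countable set of agents $i$ and a countably infinite set of constants $c$. Terms and formulas are given by

$$t::=0\mid c\mid St,\qquad \varphi::=\top\mid t\approx t\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_i\varphi\mid Kv_i(\varphi,t).$$

Write $Kv_i\,t$ for $Kv_i(\top,t)$ and $\widehat K_i$ for $\neg K_i\neg$. Modal depth, written $\operatorname{dep}$, counts both $K_i$ and $Kv_i$.

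A *model* over a structure $(D,0,S)$ consists of a set of worlds, an equivalence relation $\sim_i$ for each agent, and a value in $D$ for each constant at each world. Terms, equations and Boolean connectives are evaluated at each world as usual. The modal clauses are:

- $w\models K_i\psi$ iff $u\models\psi$ for all $u\sim_i w$;
- $w\models Kv_i(\psi,t)$ iff $t$ has the same value at all $u\sim_i w$ with $u\models\psi$.

The model is *standard* if $D=\mathbb N$. It is *non-standard* if $D=\mathbb N^\star=\mathbb N\cup(\mathbb N\times\mathbb Z)$, where $S(k,z)=(k,z+1)$. We call the sets $\{k\}\times\mathbb Z$ *chains*, and write $a+n$ for $S^na$ when $a\in\mathbb N^\star$.

The system $\mathbb{ELKVSA}^r$ of [7] has the tautologies, the S5 axioms (distribution, T, 4, 5) for each $K_i$, and the following axioms.

| Name | Axiom |
|---|---|
| ID | $t\approx t$ |
| SI | $s\approx t\to(\alpha\to\alpha')$, where $\alpha$ is an equation and $\alpha'$ results from replacing some occurrences of $s$ by $t$ |
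| SA1 | $\neg\,0\approx St$ |
| SA2 | $Ss\approx St\to s\approx t$ |
| SA3 | $\neg\,S^nt\approx t$ for $n\ge1$ |
| Kv0 | $Kv_i\,0$ |
| KvS | $Kv_i(\psi,t)\leftrightarrow Kv_i(\psi,St)$ |
| Kv4 | $Kv_i(\psi,t)\to K_iKv_i(\psi,t)$ |
| KVE1 | $Kv_i\,s\wedge K_i(\psi\to s\approx t)\to Kv_i(\psi,t)$ |
| KVE2 | $Kv_i\,s\wedge Kv_i\,t\to(\widehat K_i(s\approx t)\to K_i(s\approx t))$ |

Its rules are modus ponens, necessitation, replacement of equivalents, and

$$\frac{\big(Kv_i\,c\wedge K_i(\psi\to c\approx t)\big)\to\chi}{Kv_i(\psi,t)\to\chi}\qquad(c\text{ does not occur in }\psi,t,\chi).\tag{Elim}$$

As usual, $\Gamma\vdash\varphi$ means that $\gamma\to\varphi$ is provable for some finite conjunction $\gamma$ of members of $\Gamma$. The set $\Gamma$ is consistent if $\Gamma\nvdash\neg\top$.

**Theorem** (H. Wang [7])**.** *The system is sound for standard and for non-standard models. Moreover:*

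1. *Every consistent formula has a finite non-standard model and a finite standard model. In particular, the system is weakly complete for standard models.*
2. *Every consistent set of formulas has a non-standard model. That is, the system is strongly complete for non-standard models.*
3. *The logic is decidable.*

If $\varphi$ has modal depth $d$ and has $r$ subformulas beginning with a modal operator, our models in part 1 have at most $(2r+1)^d$ worlds. This implies the bound $(2n)^{d+1}$ of [7], where $n$ counts the subformulas of $\varphi$ and their single negations.

### Previous work

The operator $Kv_i$ is due to Plaza [6]. Wang and Fan [9] proved multi-agent S5 completeness for its conditional version, without equality or function symbols. Baltag [1] and Baltag and Smets [2] axiomatized related logics with equality and functions, using different languages and proof systems.

To my knowledge, the only previous proof of the theorem above is that of [7]. It first builds an infinite tree of maximal consistent sets, using a two-witness lemma adapted from [9, Proposition 3.10]. It then assigns values to the whole tree. This requires a weighted graph on constant–world pairs, two lemmas about paths in that graph, two derived families of schemas ($\mathrm{GKv}^r\vee$ and GKVE), and an allocation of chains by Gödel codes. A second construction, with a second truth lemma, extracts a finite model.

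### What is new

The contribution is the proof. We choose values *together with* the maximal consistent sets, one equivalence class at a time. The rule Elim gives a name to each relevant value that the agent conditionally knows. We keep the values of the known constants fixed and let the other constants vary in every way the equations allow. A term that still cannot vary is tied to a known term by a single equation, so KVE1 applies.

This removes the two-witness lemma, the graph and its path lemmas, the derived schemas, the coding and the second construction. We use no result about knowing-value logic. The outside tools are Lindenbaum's lemma and, for part 2 only, the compactness and Löwenheim–Skolem theorems of first-order logic.

Several ingredients are borrowed:

- Witness constants are Henkin's [5]. Y. Wang [8] uses such witnesses for an $\exists x\Box$ modality, and [2] has built-in terms for conditionally known values.
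- Maximal consistent sets are paired with value assignments in [9].
- Lemma 1 is a form of the classical quantifier-elimination step for successor [4, §3.1].
- The reading of Elim as existential elimination, the shape of the tree, and the idea of spacing out the chains inside $\mathbb N$ are from [7].

## 2. Standard facts

By ID and SI, $\approx$ is provably an equivalence relation preserved by $S$. Together with SA2 and SA3, this gives

$$\vdash s\approx t\leftrightarrow S^ms\approx S^mt,\qquad\qquad\vdash\neg\,S^mt\approx S^nt\quad(m\ne n).\tag{1}$$

The letters $A,B$ always denote **finite** sets of constants. An *$A$-term* or *$A$-formula* is one whose constants, apart from $0$, lie in $A$. An *$A$-theory* is a maximal consistent set of $A$-formulas, where consistency refers to the full system. By Lindenbaum's lemma, every consistent set of $A$-formulas extends to an $A$-theory.

For $A$-theories $\Theta$ and $\Delta$, write $\Theta\equiv_i\Delta$ if they contain the same formulas of the form $K_i\psi$. By Kv4 and T, they then also contain the same formulas of the form $Kv_i(\psi,t)$. For every $A$-formula $\psi$,

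$$K_i\psi\in\Delta\iff\psi\in\Theta\text{ for all }\Theta\equiv_i\Delta.\tag{2}$$

This is the usual S5 existence lemma. The forward direction is T. If $K_i\psi\notin\Delta$, then $\{\chi:K_i\chi\in\Delta\}\cup\{\neg\psi\}$ is consistent by necessitation and distribution. Any $A$-theory $\Theta$ extending it satisfies $\Theta\equiv_i\Delta$ by axioms 4 and 5.

## 3. Extending an assignment

Let $\Delta$ be an $A$-theory and let $B\subseteq A$. A map $f:B\to\mathbb N^\star$ gives a value $f(t)$ to every $B$-term $t$. Say that $f$ *fits* $\Delta$ if

$$s\approx t\in\Delta\iff f(s)=f(t)\qquad\text{for all $B$-terms }s,t.$$

By (1), the empty map fits every theory.

**Lemma 1.** *Suppose that $f:B\to\mathbb N^\star$ fits the $A$-theory $\Delta$.*

*(a) $f$ extends to a map $A\to\mathbb N^\star$ that fits $\Delta$.*

*(b) If all such extensions give the $A$-term $t$ the same value, then $s\approx S^mt\in\Delta$ for some $B$-term $s$ and some $m\ge0$.*

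*Proof.* (a) It suffices to add one constant $c\in A\setminus B$. By (1), equations $S^mc\approx S^nc$ impose no constraint. So we need a value $a$ for $c$ such that

$$u\approx S^nc\in\Delta\iff f(u)=a+n\qquad\text{for all $B$-terms $u$ and all }n\ge0.\tag{3}$$

*Case 1: $\Delta$ contains no equation $s\approx S^mc$ with $s$ a $B$-term.* Take any $a$ in a chain disjoint from the finite set $f(B)$. Both sides of (3) are then always false. There are infinitely many choices of $a$.

*Case 2: $\Delta$ contains such an equation $s\approx S^mc$.* There is an $a$ with $a+m=f(s)$. Otherwise $f(s)$ would be a natural number $k<m$. Since $f$ fits $\Delta$, we would have $S^k0\approx s\in\Delta$, and hence $0\approx S^{m-k}c\in\Delta$, contrary to SA1. For this $a$, (1) gives

$$u\approx S^nc\in\Delta\iff S^mu\approx S^ns\in\Delta\iff f(u)+m=f(s)+n\iff f(u)=a+n.$$

(b) If $t$ is a $B$-term, take $s=t$ and $m=0$. Otherwise $t=S^kc$ with $c\in A\setminus B$. Add $c$ first in the construction above. Case 1 would give extensions that differ on $t$. So Case 2 applies, and $S^ks\approx S^mt\in\Delta$. ∎

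## 4. Building one equivalence class

Fix a formula $\varphi$. Let $\Sigma$ be its set of subformulas, and let $\Sigma_i$ consist of those of the form $K_i\psi$ or $Kv_i(\psi,t)$.

A *state* is a pair $x=(\Delta_x,f_x)$ consisting of an $A$-theory and a map $A\to\mathbb N^\star$ that fits it. The finite set $A$ may depend on $x$, but must contain the constants of $\varphi$. Call $x$ a *$\psi$-state* if $\psi\in\Delta_x$. For a set $X$ of states, say that

- $K_i\psi$ *holds on* $X$ if every member of $X$ is a $\psi$-state;
- $Kv_i(\psi,t)$ *holds on* $X$ if all $\psi$-states in $X$ give $t$ the same value.

Call $X$ an *$i$-cluster* if, for all $y\in X$ and $\theta\in\Sigma_i$, we have $\theta\in\Delta_y$ iff $\theta$ holds on $X$.

**Lemma 2.** *For every state $x$ and agent $i$, there is a set $Y_i(x)$ of at most $2|\Sigma_i|$ states such that $\{x\}\cup Y_i(x)$ is an $i$-cluster.*

*Proof.* **Name the known values.** Suppose that a consistent set $\Gamma$ contains $Kv_i(\psi,t)$ and does not mention $c$. Then $\Gamma$ remains consistent when we add

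$$Kv_i\,c\wedge K_i(\psi\to c\approx t).\tag{4}$$

Otherwise (4) would provably imply $\neg\gamma$ for some finite conjunction $\gamma$ of members of $\Gamma$. Elim would then give $\vdash Kv_i(\psi,t)\to\neg\gamma$, making $\Gamma$ inconsistent.

Starting from $\Delta_x$, add a formula (4) for each of the finitely many $Kv_i(\psi,t)\in\Delta_x\cap\Sigma_i$, using a fresh constant each time. Extend the result to an $A$-theory $\Delta$, where $A$ consists of the old and new constants. By maximality of $\Delta_x$, the two theories agree on the old language. Thus $f_x$ fits $\Delta$, and Lemma 1(a) extends it to give a state $x'=(\Delta,f)$.

**Let the other values vary.** Put $B=\{c\in A:Kv_i\,c\in\Delta\}$ and

$$X=\{\text{states }(\Theta,g):\ \Theta\equiv_i\Delta\text{ and }g|_B=f|_B\}.$$

By Kv0 and KvS, $Kv_i\,s\in\Delta$ for every $B$-term $s$. So, by KVE2, $\Delta$ contains $K_i\alpha$ or $K_i\neg\alpha$ for each equation $\alpha$ between $B$-terms. Hence $f|_B$ fits every $\Theta\equiv_i\Delta$. By Lemma 1(a), every such $\Theta$ occurs in $X$. Now (2) gives

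$$K_i\chi\in\Delta\iff K_i\chi\text{ holds on }X,\qquad\text{for every $A$-formula }\chi.\tag{5}$$

We claim that also

$$Kv_i(\psi,t)\in\Delta\iff Kv_i(\psi,t)\text{ holds on }X,\qquad\text{for }Kv_i(\psi,t)\in\Sigma_i.\tag{6}$$

If $Kv_i(\psi,t)\in\Delta$, then $\Delta$ contains (4) for some $c\in B$. Every $\psi$-state in $X$ therefore contains $c\approx t$, and so gives $t$ the value $f(c)$.

Conversely, suppose that all $\psi$-states in $X$ give $t$ the same value. We find an equation $s\approx S^mt$, with $s$ a $B$-term, that they all contain. If there are no such states, $0\approx t$ will do. Otherwise let $(\Theta,g)$ be one. Every extension of $f|_B$ to $A$ that fits $\Theta$ yields a $\psi$-state in $X$, so all these extensions agree on $t$. By Lemma 1(b), $\Theta$ contains an equation $s\approx S^mt$ with $s$ a $B$-term. The $\psi$-states in $X$ agree on the values of both $s$ and $t$, so they all contain this equation.

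By (5), $K_i(\psi\to s\approx S^mt)\in\Delta$. Since $Kv_i\,s\in\Delta$, KVE1 gives $Kv_i(\psi,S^mt)\in\Delta$, and KvS gives $Kv_i(\psi,t)\in\Delta$. This proves (6).

**Keep finitely many states.** All theories occurring in $X$ agree with $\Delta$ on $\Sigma_i$. So by (5) and (6), $X$ is an $i$-cluster, and it contains $x'$. For each $\theta\in\Sigma_i$ that fails on $X$, choose one or two states of $X$ that witness the failure. Let $Y_i(x)$ be the set of chosen states. The same members of $\Sigma_i$ hold on $\{x'\}\cup Y_i(x)$ as on $X$, so this set is an $i$-cluster. Finally, $x$ and $x'$ agree on $\Sigma$ and on the constants of $\varphi$, so $\{x\}\cup Y_i(x)$ is an $i$-cluster too. ∎

## 5. Proof of the theorem

### Soundness

The axioms are valid by inspection, and the three standard rules preserve validity. Suppose that the conclusion of Elim fails at $w$. At every world, give $c$ the common value of $t$ on the $\psi$-worlds $u\sim_i w$, or the value $0$ if there are none. This does not affect $\psi$, $t$ or $\chi$, so the premise now fails at $w$.

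### A finite non-standard model

Let $\varphi$ be consistent, of modal depth $d$. By Lindenbaum's lemma and Lemma 1(a) applied to the empty map, there is a $\varphi$-state.

Build a tree $W$ whose nodes $w$ are labelled by states $\ell(w)$. Label the root with a $\varphi$-state, and write $|w|$ for the distance of $w$ from the root. For each node $p$ with $|p|<d$, and each agent $i$ such that $p$ is not itself an $i$-child, give $p$ one new *$i$-child* with label $y$ for each $y\in Y_i(\ell(p))$. A node has at most $\sum_i2|\Sigma_i|=2r$ children, so $|W|\le(2r+1)^d$.

For each node $p$ that is not an $i$-child, let $p$ and its $i$-children form one $\sim_i$-class. These classes partition $W$. At $w$, give each constant $c$ of $\varphi$ the value $f_{\ell(w)}(c)$, and give all other constants the value $0$. We claim that

$$w\models\theta\iff\theta\in\Delta_{\ell(w)},\qquad\text{whenever }\theta\in\Sigma\text{ and }|w|+\operatorname{dep}(\theta)\le d.$$

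Use induction on $\theta$. For equations, the claim holds because $f_{\ell(w)}$ fits $\Delta_{\ell(w)}$. The Boolean cases are immediate.

Let $\theta$ be $K_i\psi$ or $Kv_i(\psi,t)$. The $\sim_i$-class of $w$ consists of a node $p$ and its $i$-children, where $|p|\le|w|<d$. Its labels therefore form the $i$-cluster $\{\ell(p)\}\cup Y_i(\ell(p))$. Every $u$ in the class has $|u|\le|w|+1$, so by induction $u\models\psi$ iff $\ell(u)$ is a $\psi$-state. Hence $w\models\theta$ iff $\theta$ holds on this cluster, which is the case iff $\theta\in\Delta_{\ell(w)}$.

The claim follows, and so $\varphi$ is true at the root.

### A finite standard model

The semantics only compares values of terms for equality. So the truth of a formula is unchanged if we apply to all values a map that preserves $0$ and $S$ and is injective on the set of values taken by the formula's terms.

Let $U$ be the finite set of values taken in $W$ by the terms of $\varphi$, including subterms. Define $e:\mathbb N^\star\to\mathbb Z$ by

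$$e(n)=n,\qquad e(k,z)=(k+1)N+z.$$

This map preserves $0$ and $S$. For a large enough integer $N$, it is injective and non-negative on $U$. Applying it gives a standard model of $\varphi$ on the same worlds. This proves part 1.

### Strong completeness

View a model as a two-sorted first-order structure of worlds and values. Its countable signature consists of $0$, $S$, the relations $\sim_i$, and a function from worlds to values for each constant. The truth clauses translate each formula $\psi$ into a first-order formula $\psi^*(w)$, as in the standard translation [3, §2.4]. Let $\mathcal T$ be the first-order theory saying that each $\sim_i$ is an equivalence relation, and that $S$ is injective, has no cycles, and has exactly the non-zero values as its range.

Let $\Gamma$ be consistent. By part 1, every finite subset of $\mathcal T\cup\{\psi^*(w):\psi\in\Gamma\}$ is satisfiable. By compactness and Löwenheim–Skolem, the whole set is satisfiable in a countable structure. By $\mathcal T$, its values form one copy of $\mathbb N$ and at most countably many copies of $\mathbb Z$. They therefore embed into $\mathbb N^\star$. Applying the embedding gives a non-standard model of $\Gamma$. This proves part 2.

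### Decidability

Given $\varphi$, search in parallel for a derivation of $\varphi$ and for a finite standard model of $\neg\varphi$, specified on the agents and constants of $\varphi$. By soundness and part 1, exactly one search succeeds. This proves part 3. ∎

**Remark.** We assumed infinitely many constants, as [7] does when it chooses arbitrarily many fresh ones. The assumption cannot simply be dropped. If $c$ is the only constant, reinterpret $Kv_i(\psi,t)$ as "if $K_i\psi$, then $t$ is constant on the $\sim_i$-class". All axioms and rules remain sound. (In Elim, $t$ must be a numeral, and giving $c$ its value shows that $\chi$ is valid.) Now let $\psi$ be $\neg\,c\approx SS0$. The formula $Kv_i(\psi,c)\wedge c\approx0\to K_i(\psi\to c\approx0)$ is valid in the intended semantics. Under the new reading it fails in a class where $c$ takes the values $0,1,2$, so it is not derivable using $c$ alone.

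## References

1. A. Baltag. To know is to know the value of a variable. *Advances in Modal Logic* 11, 135–155, 2016.
2. A. Baltag and S. Smets. Group knowledge of hypothetical values. *TARK 2025*. arXiv:2511.22379.
3. P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.
4. H. B. Enderton. *A Mathematical Introduction to Logic*, 2nd ed. Academic Press, 2001.
5. L. Henkin. The completeness of the first-order functional calculus. *Journal of Symbolic Logic* 14, 159–166, 1949.
6. J. Plaza. Logics of public communications. *Proceedings of the 4th International Symposium on Methodologies for Intelligent Systems*, 201–216, 1989.
7. H. Wang. Knowing-value logic with successor arithmetic. *Advances in Modal Logic 2026*. arXiv:2606.31891.
8. Y. Wang. A new modal framework for epistemic logic. *TARK 2017*. arXiv:1707.08764.
9. Y. Wang and J. Fan. Conditionally knowing what. *Advances in Modal Logic* 10, 569–587, 2014.
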